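\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{braket}
\begin{document}

\title[Delayed choice experiment with an optimally erasable cavity probe]{Delayed choice experiment with an optimally erasable which-state measurement in an optical cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
We propose a cavity measurement for the Ramsey delayed choice experiment that identifies the state of every atom, and whose record can be erased without discarding any run. Detuned single photons are sent until one returns, with the cavity adjusted so that a photon lost at the mirrors does almost nothing except shift the Ramsey phase by a known amount. With ideal external optics, the recovered visibility approaches $C/(C+4)$, where $C$ is the cooperativity set by the mirror loss. The missing visibility is thus of order $1/C$, compared with $1/\sqrt{C}$ for the established reflection and emission interfaces. We prove that no probe does better while the atom responds linearly, and find the exact trade-off for partial measurements. We also prove that under arbitrary control of the cavity, saturation included, a conclusive measurement causes spontaneous emission with probability at least $4/(C+4)$. This bound is sharp, and it implies that the missing visibility cannot be reduced by more than a further factor of two.
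\end{abstract}

\maketitle

\section{Introduction}

Complementarity forbids an interferometer to show fringes while a detector holds a record of the path. The choice between the two observations can be postponed until the particle is inside the interferometer \cite{Wheeler}. If the record is kept in a quantum system, it can be postponed even until the record has been written, since a suitable measurement erases the record and restores the fringes \cite{Scully}. The visibility recovered in this way \cite{Englert,Miatto} separates the interference lost by acquiring information from the interference lost by damaging the particle.

Selvarajan \cite{source} proposed a Ramsey version of the experiment, in which a laser pulse and a high finesse cavity read the internal state of an atom between the two $\pi/2$ pulses. The central claim is that this measurement preserves the coherence of the atom, which is described as ending in a pure entangled state with the detector. That description omits the light absorbed by the mirrors and scattered by the atom. Both carry copies of the record that cannot be erased.

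The relevant parameter is $C=4g^2/\kappa\Gamma$. Here $g$ is the atom-cavity coupling, $\kappa$ the rate of unrecoverable photon loss from the cavity, and $\Gamma$ the decay rate of the excited population. Cavity readout with much less than one scattered photon has been demonstrated \cite{Volz}, but an erasable record must also be hidden from the mirrors. The established coherent interfaces are governed by the number
\begin{equation}\label{V0}
V_0=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1}\simeq1-\frac{2}{\sqrt C}.
\end{equation}
Without re-excitation, an atom emits a photon into the output with probability at most $V_0$ \cite{Goto2019}. The optimized reflection gate \cite{Duan,Goto2010,Kikura} succeeds with probability $V_0^2$, and it was recently proved that no passive optics can raise this value \cite{budget}. Dispersive multipass schemes also rely on keeping only the heralded runs \cite{Liu}. A better scaling is known when auxiliary atomic qubits are available \cite{Sorensen}. We consider, as in \cite{source}, one three-level atom probed by light.

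In this article we make the loss of the photon nearly harmless, so that it no longer has to be rare. The resulting measurement is conclusive and leaves a recoverable visibility arbitrarily close to $C/(C+4)$, with every atom counted. We then derive two bounds that cover adaptive and nonclassical probes. Several ingredients come from earlier work: balanced reflection against a reference arm \cite{Goto2010,Kikura,budget}, repetition after a harmless failure \cite{Lim}, and the removal of light-shift noise through knowledge of the photon number \cite{Leroux}. Our first bound follows the overlap of two probe states from step to step, a method used for minimal absorption measurements in \cite{Massar}. To our knowledge, the visibility (\ref{main}) and the bounds (\ref{linear}) and (\ref{general}) are new.

\section{Scheme}

The atom has two stable states $\ket{1}$ and $\ket{2}$. The cavity mode $a$ couples $\ket{1}$ to a higher level $\ket{3}$ through
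\begin{equation}\label{JC}
H=g\big(a\ket{3}\bra{1}+a^\dagger\ket{1}\bra{3}\big),
\end{equation}
with $\hbar=1$. Level $\ket{3}$ decays back to $\ket{1}$ at rate $\Gamma$, and $\ket{2}$ is uncoupled. Besides its loss $\kappa$, the cavity decays at rate $\kappa_e$ through the coupling mirror. The two loss reservoirs are in the vacuum state and are inaccessible. Everything else that interacts with the light is called the detector. Throughout we write
\begin{equation}
\epsilon=\frac{4}{C+4}.
\end{equation}

The first $\pi/2$ pulse and the Ramsey phase $\Theta$ produce the state $(\ket{1}+ie^{i\Theta}\ket{2})/\sqrt2$. After the probe, the atom and the detector are described by three operators on the detector: the states $\rho_1$ and $\rho_2$ that accompany $\ket{1}\bra{1}$ and $\ket{2}\bra{2}$, and the operator $X$ that accompanies $\ket{1}\bra{2}$. Let the detector be measured with positive operators $E_m$ that sum to the identity. The probability of obtaining $m$, and of finding the atom in $\ket{1}$ after the second $\pi/2$ pulse, is
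\begin{equation}\label{fringe}
\frac14\Tr[E_m(\rho_1+\rho_2)]-\frac12\,\mathrm{Re}\big[e^{-i\Theta}\Tr(E_mX)\big].
\end{equation}
We characterize a probe by two numbers,
\begin{equation}
F=\|\sqrt{\rho_1}\sqrt{\rho_2}\|_1,\qquad V=\sup_{\{E_m\}}\sum_m|\Tr(E_mX)|\le\|X\|_1 .
\end{equation}
The fidelity $F$ vanishes exactly when the atomic state can be read without error. The recoverable visibility $V$ is the contrast obtained by shifting the fringes of all outcomes into phase and adding them, so it involves no postselection. The ideal state of \cite{source} has $F=0$ and $V=1$.

Consider one photon, detuned by $\delta_a$ from the atom and by $\delta_c$ from the cavity. With the atom in $\ket{1}$, the amplitude $c$ of the cavity photon and the amplitude $b$ of level $\ket{3}$ obey
\begin{eqnarray}
\dot c=\big[i\delta_c-(\kappa+\kappa_e)/2\big]c-igb+\sqrt{\kappa_e}\,c_{\rm in},\nonumber\\
\dot b=(i\delta_a-\Gamma/2)b-igc,\qquad c_{\rm out}=c_{\rm in}-\sqrt{\kappa_e}\,c .
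\end{eqnarray}
For $\ket{2}$ we set $g=0$. Define
\begin{equation}
k=\frac{\kappa_e}{\kappa},\quad z=\frac{C}{1-2i\delta_a/\Gamma},\quad Z_2=1-\frac{2i\delta_c}{\kappa},\quad Z_1=Z_2+z .
\end{equation}
The stationary solution gives the amplitudes for reflection and for mirror loss with the atom in $\ket{j}$,
\begin{equation}
r_j=\frac{Z_j-k}{Z_j+k},\qquad l_j=\frac{2\sqrt k}{Z_j+k}.
\end{equation}
In state $\ket{1}$ the photon is spontaneously scattered with probability $s=y|l_1|^2$, where $y=\mathrm{Re}\,z$. The atomic detuning can set $y$ to any value in $(0,C]$, and $|z|^2=Cy$. With
\begin{equation}
S=\sqrt{1+y},\qquad T=|1+z/2|=\sqrt{1+y/\epsilon},
\end{equation}
direct substitution gives
\begin{eqnarray}
1-|r_1|^2=S^2|l_1|^2,\qquad 1-|r_2|^2=|l_2|^2,\label{norms}\\
1-r_1r_2^*=(1+z/2)\,l_1l_2^*,\label{cross}\\
|r_1-r_2|^2=k|l_1-l_2|^2=(C/4)\,s\,|l_2|^2.\label{diff}
\end{eqnarray}
Since $S^2-1=\epsilon(T^2-1)$ and $T>S>1$, we also have
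\begin{equation}\label{key}
\epsilon\le\frac{S-1}{T-1}=\epsilon\,\frac{T+1}{S+1}\le\epsilon\,\frac TS .
\end{equation}

These relations show the weakness of a laser probe. A long coherent pulse with mean photon number $N$ leaves every output in a coherent state. Hence $F=\exp(-N|r_1-r_2|^2/2)$ and $\|X\|_1=\exp[-N(|l_1-l_2|^2+s)/2]$. By (\ref{diff}), the ratio of the second exponent to the first is at least $[1+(1+k)^2/C]/k$. Minimizing over $k$ gives
\begin{equation}
V\le F^{\,2/(\sqrt{1+C}-1)} .
\end{equation}
As such a pulse is made conclusive, the recoverable visibility tends to zero for every finite $C$.

\paragraph*{``Welcher-Weg'' experiment:}
We replace the laser by single photons. For any $y\in(0,C]$, set
\begin{equation}\label{settings}
\fl \delta_a=\frac\Gamma2\sqrt{\frac Cy-1},\qquad \delta_c=\frac{\kappa\xi}{2},\qquad k=S\sqrt{1+\xi^2},\qquad \xi=\frac{\sqrt{y(C-y)}}{2+y}.
\end{equation}
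Then $Z_2=1-i\xi$ and $Z_1=S^2(1+i\xi)$. Thus $Z_1Z_2=k^2$, which is the condition for $r_1=-r_2$. Writing $R=|r_1|^2$, equations (\ref{norms}) and (\ref{cross}) give
\begin{equation}\label{R}
1-R=S|l_1l_2|,\qquad 1+R=(1+z/2)\,l_1l_2^*=T|l_1l_2| .
\end{equation}

The photon is divided between a reference arm and the arm containing the cavity, in the state
\begin{equation}
\frac{r_1\ket{\rm ref}+\ket{\rm cav}}{\sqrt{1+R}} .
\end{equation}
For either atomic state it returns with probability
\begin{equation}
P=\frac{2R}{1+R}=1-\frac ST .
\end{equation}
It returns as $\ket{\downarrow}=(\ket{\rm ref}+\ket{\rm cav})/\sqrt2$ if the atom is in $\ket{1}$, and as $\ket{\uparrow}=(\ket{\rm ref}-\ket{\rm cav})/\sqrt2$ if the atom is in $\ket{2}$. A return at the first attempt therefore prepares
\begin{equation}
\frac1{\sqrt2}\big(\ket{1}\ket{\downarrow}+ie^{i\Theta}\ket{2}\ket{\uparrow}\big).
\end{equation}

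If the photon does not return, the atomic populations are unchanged. Spontaneous scattering occurs only for $\ket{1}$ and contributes nothing to the coherence. By (\ref{R}), mirror loss multiplies the unnormalized coherence by
\begin{equation}\label{kick}
\frac{l_1l_2^*}{1+R}=\frac1{1+z/2}=\frac{e^{-i\theta}}{T},\qquad\theta=\arctan\xi .
\end{equation}
Dividing by the failure probability $S/T$, we see that a failure shifts the fringe by $\theta$ and multiplies its contrast by $1/S$. On resonance this factor is $1/\sqrt{1+C}$, and the run is spoiled. For $y\ll1$ it is close to one, because the mirrors then absorb the photon with nearly the same probability for both atomic states.

We therefore keep the same atom and send photons until one returns. This happens with probability one, after $1/P$ attempts on average. The returned photon identifies the atomic state without error, so $F=0$.

\paragraph*{Delayed choice experiment:}
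The two arms pass through a delay line. After the pulse has left the cavity, a random bit decides whether they are recombined on a balanced beam splitter in front of two photodetectors. A click occurs with probability $P$ for either setting, and it stops the source. The second $\pi/2$ pulse is then applied.

With the beam splitter in place, the click distinguishes $\ket{\downarrow}$ from $\ket{\uparrow}$. The state of the atom is known and there is no fringe. Without the beam splitter, the click distinguishes $\ket{\rm ref}$ from $\ket{\rm cav}$ and erases the record. A return at attempt $n$ has probability $P(S/T)^{n-1}$ and carries the coherence
\begin{equation}
X_n=P\,\big(e^{-i\theta}/T\big)^{n-1}\ket{\downarrow}\bra{\uparrow}.
\end{equation}
By (\ref{fringe}), the conditional probability of finding the atom in $\ket{1}$ is
\begin{equation}
\frac12\Big[1\mp S^{-(n-1)}\cos\big(\Theta+(n-1)\theta\big)\Big],
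\end{equation}
with the upper sign for $\ket{\rm ref}$. Both $n$ and the sign are recorded, so all these fringes can be added in phase. The visibility of the whole ensemble is $P\sum_{n\ge1}T^{-(n-1)}$, that is,
\begin{equation}\label{main}
V=\frac{T-S}{T-1}=1-\frac{4}{C+4}\,\frac{T+1}{S+1}\;\longrightarrow\;\frac{C}{C+4}\qquad(y\to0).
\end{equation}

The limit requires many attempts, but the improved scaling does not. Equation (\ref{key}) gives $1-V\le\epsilon/(1-P)$. For $C\ge13$, the choice $y=12/(C-12)$ gives $T=2S$. It uses two photons per atom on average and has
\begin{equation}\label{two}
1-V=\frac{S-1}{2S-1}\simeq\frac6C,\qquad S=\sqrt{\frac{C}{C-12}} .
\end{equation}

The earlier interfaces can be evaluated in the same terms. The setting $y=C$ is the balanced resonant reflection of \cite{Goto2010,Kikura}. Even with repetition, it gives only $V=V_0$. If instead $\ket{1}$ is made to emit a marker photon with the optimal efficiency $V_0$ \cite{Goto2019}, while $\ket{2}$ emits nothing, then $V=\sqrt{V_0}$. The limit (\ref{main}) exceeds $V_0$ for every $C$, and exceeds $\sqrt{V_0}$ for $C\ge13$.

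\section{Experimental procedure}

Table~\ref{tab} lists values of the expressions above. Its last column corresponds to the rates $(g,\kappa,\Gamma)/2\pi=(100,5,2)$~kHz of \cite{source}, with all of that linewidth counted as loss. There, two photons per atom reduce the missing visibility twenty-fold relative to resonant reflection and ten-fold relative to emission.

\begin{table}[ht]
\caption{\label{tab}Missing visibility $1-V$, in per cent, after a conclusive measurement without postselection. External optics are taken to be ideal in every row.}
\begin{indented}
\item[]\begin{tabular}{@{}llll}
\br
Probe & $C=100$ & $C=1000$ & $C=4000$\\
\mr
Laser pulse, $F\to0$ & 100 & 100 & 100\\
Resonant reflection, repeated & 18.1 & 6.1 & 3.1\\
Photon emission & 9.5 & 3.1 & 1.6\\
This scheme, $P=1/2$ & 5.8 & 0.60 & 0.15\\
This scheme, $y\to0$ & 3.8 & 0.40 & 0.10\\
\mr
Lower bound for any probe, from (\ref{general}) & 1.9 & 0.20 & 0.05\\
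\br
\end{tabular}
\end{indented}
\end{table}

The scheme needs a closed dipole transition, which the Rydberg levels suggested in \cite{source} do not provide. The $^1S_0$--$^3P_1$ line of ytterbium is a natural candidate, with the $^3P_0$ clock state as $\ket{2}$. As an illustration, take $(g,\kappa,\Gamma)/2\pi=(1500,50,180)$~kHz, so that $C=1000$. For $P=1/2$, equation (\ref{settings}) gives $\delta_a/2\pi=25.8$~MHz, $\delta_c/2\pi=43$~kHz and $\kappa_e/2\pi=101$~kHz. Each missing photon shifts the fringe by $60^\circ$, and $V=0.994$. The shift can be removed in the data analysis, so the only feedback is the stopping of the source.

Suppose next that the source delivers a photon with probability $\eta_1$, and that a returned photon is detected with probability $\eta_2$ in either arm. In the absence of dark counts, the readout remains free of error. A returned but undetected photon leaves no coherence, since $\braket{\uparrow|\downarrow}=0$. The factor (\ref{kick}) for an attempt without a click becomes
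\begin{equation}
f=1-\eta_1+\frac{\eta_1}{1+z/2}=\frac{1+(1-\eta_1)z/2}{1+z/2}.
\end{equation}
As $\mathrm{Re}\,z>0$, we have $|f|\ge1/T$, and the visibility is
\begin{equation}
V_\eta=\frac{\eta_1\eta_2P}{1-|f|}\ge\eta_1\eta_2V ,
\end{equation}
with equality for $\eta_1=1$. Repetition thus does not compound the inefficiency. Nevertheless, the uncorrected visibility reaches the values in the table only if the detection loss is itself of order $1/C$, which is demanding.

For photons of finite bandwidth, the probabilities and coherence factors are replaced by spectral averages of bounded continuous functions. Equation (\ref{main}) is their long-pulse limit. The pulses must be long compared with $1/\kappa$, and the Ramsey coherence must outlast the sequence.

\section{Dephasing due to probing}

We now show that the remaining dephasing is essentially unavoidable. We write $F(A,B)=\|\sqrt A\sqrt B\|_1$ for positive operators of any trace, and use its standard properties \cite{Watrous}. It does not decrease under a quantum channel or when an argument is increased. It satisfies $F(\sum A_h,\sum B_h)\ge\sum F(A_h,B_h)$ and $F(A,B)^2\le\Tr A\,\Tr B$. For positive definite matrices,
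\begin{equation}\label{Alberti}
2F(A,B)=\min_{M>0}\big[\Tr(AM)+\Tr(BM^{-1})\big],
\end{equation}
and the minimizer obeys $MAM=B$.

\paragraph*{Probes in linear response:}
Let the detector send any sequence of separate pulses, each containing at most one photon. The pulses may have any spectrum and may be entangled with a quantum memory. Between pulses, the detector may perform any operation and may change $\kappa_e$ and the cavity frequency. Every such probe obeys
\begin{equation}\label{linear}
V\le1-\frac{4}{C+4}\,(1-F),
\end{equation}
and the bound can be approached for every $F\in[0,1]$. It also holds for multiphoton pulses whenever each photon scatters with the linear amplitudes of section~2.

To prove this, let the detector keep a purification of its initial state and of all its operations. This cannot lower $\|X\|_1$ or raise $F$. Expand the reservoirs in histories $h$, which specify the pulses in which a photon was lost, the reservoir that received it, and its frequency. Let $\psi_h$ and $\phi_h$ be the unnormalized detector vectors for atomic states $\ket{1}$ and $\ket{2}$. With frequency integrals included in the sums,
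\begin{equation}
\fl \rho_1=\sum_h\ket{\psi_h}\bra{\psi_h},\qquad \rho_2=\sum_h\ket{\phi_h}\bra{\phi_h},\qquad X=\sum_h\ket{\psi_h}\bra{\phi_h}.
\end{equation}
Define
\begin{equation}
\Psi(\psi,\phi)=\|\psi\|\,\|\phi\|-\epsilon\,|\braket{\phi|\psi}| .
\end{equation}
We show that $\sum_h\Psi(\psi_h,\phi_h)$ never increases.

Operations of the detector leave $\Psi$ unchanged. A pulse splits a pair $(\psi,\phi)$ into three kinds of branch. One is the pair $(\psi',\phi')$ in which nothing is lost. Mirror loss at frequency $\omega$ gives a pair $(\alpha_\omega,\beta_\omega)$, obtained by multiplying the incident one-photon components by $l_1$ and $l_2$. Spontaneous scattering gives pairs whose second vector vanishes, and these have $\Psi=0$. Equations (\ref{norms}) and (\ref{cross}) give
\begin{eqnarray}
\|\psi\|^2=\|\psi'\|^2+\int S^2\|\alpha_\omega\|^2\,d\omega,\qquad
\|\phi\|^2=\|\phi'\|^2+\int\|\beta_\omega\|^2\,d\omega,\nonumber\\
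\braket{\phi|\psi}=\braket{\phi'|\psi'}+\int(1+z/2)\braket{\beta_\omega|\alpha_\omega}d\omega .
\end{eqnarray}
Here $S$ and $z$ depend on $\omega$ but not on the cavity settings. Applying the Cauchy--Schwarz inequality to the first line and the triangle inequality to the second, we find
\begin{eqnarray}
\Psi(\psi,\phi)&\ge&\Psi(\psi',\phi')+\int\Big(S\,\|\alpha_\omega\|\,\|\beta_\omega\|-\epsilon T\,|\braket{\beta_\omega|\alpha_\omega}|\Big)d\omega\nonumber\\
&\ge&\Psi(\psi',\phi')+\int\Psi(\alpha_\omega,\beta_\omega)\,d\omega .
\end{eqnarray}
The last step uses $S-1\ge\epsilon(T-1)$, which is (\ref{key}). Initially $\psi=\phi$ is a unit vector and $\Psi=1-\epsilon$. At the end, therefore,
\begin{equation}
\fl \|X\|_1\le\sum_h\|\psi_h\|\,\|\phi_h\|\le1-\epsilon+\epsilon\sum_h|\braket{\phi_h|\psi_h}|\le1-\epsilon+\epsilon F,
\end{equation}
which proves (\ref{linear}). Since $\|X\|_1$ and $F$ are continuous in trace norm, the result extends to limits of finite sequences.

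In linear response, sending a multiphoton pulse is equivalent to splitting it equally into $L$ delayed pulses, sending these, and recombining them. The probability that any of them contains two or more photons tends to zero as $L\to\infty$. Such probes are therefore limits of those already covered.

To approach equality at a given $F$, toss a recorded coin. Do nothing with probability $F$, and otherwise run the scheme of section~2 with $y\to0$. The detector states then have fidelity $F$, and $V\to F+(1-F)(1-\epsilon)$.

\paragraph*{Arbitrary probes:}
Now regard the cavity mode itself as part of the detector. Allow any sequence of quantum operations on the detector and of classical pulses on the $\ket{1}\leftrightarrow\ket{3}$ transition. Between them, the system evolves under (\ref{JC}), a detuning and the two losses. Continuous controls are included as limits. This covers intracavity squeezing, gain, error correction and vacuum Rabi oscillations. Let $p$ be the probability of at least one spontaneous emission for an atom that starts in $\ket{1}$. Then
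\begin{equation}\label{general}
p\ge\frac{4}{C+4}\,(1-F)^2,\qquad V\le\sqrt{1-p}.
\end{equation}
In particular, a conclusive measurement has $p\ge\epsilon$ and $1-V\ge1-\sqrt{1-\epsilon}\ge\epsilon/2$.

The second inequality is immediate. State $\ket{2}$ never scatters, so $X$ is a partial trace of $\ket{\psi}\bra{\phi}$, where $\|\phi\|=1$ and $\psi$ is the branch without emission, of norm at most $\sqrt{1-p}$.

For the first, we may take the detector to be finite dimensional. Indeed, truncating it after each operation changes the final states by an arbitrarily small amount in trace norm, and the free evolution never raises the total number of excitations. The argument below does not use the commutation relation of $a$.

Let $W$ be the unnormalized state of the atom and the detector, starting from $\ket{1}$, given that no spontaneous emission has occurred. Write $W_{ij}=\bra{i}W\ket{j}$, and let $\mathcal L A=\kappa(aAa^\dagger-\frac12\{a^\dagger a,A\})$. During free evolution, $\dot\rho_2=\mathcal L\rho_2$, while $\rho=W_{11}+W_{33}$ obeys
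\begin{equation}
\dot\rho=\mathcal L\rho-ig\big([a^\dagger,W_{31}]+[a,W_{13}]\big)-\Gamma W_{33}.
\end{equation}
Introduce an auxiliary positive operator $\Lambda$ on the detector. It starts from zero, undergoes the same detector operations as $\rho$, and otherwise obeys
\begin{equation}
\dot\Lambda=\mathcal L\Lambda+(\Gamma+g^2/\kappa)\,W_{33}.
\end{equation}
Since $p=\Gamma\int\Tr W_{33}\,dt$, its final trace is $(1+C/4)p=p/\epsilon$. Put $\tau=\rho+\Lambda$. We claim that $F(\tau,\rho_2)$ never decreases.

Detector operations cannot decrease it, and pulses on the atom leave $\tau$ and $\rho_2$ unchanged. For an interval of free evolution we may assume that both operators are positive definite. Otherwise, add $\nu e^{\mathcal Lt}(I)$ to each, which preserves their equations of motion, and let $\nu\to0^+$ at the end. Let $M$ be the minimizer in (\ref{Alberti}), so that $\rho_2=M\tau M$, and put $K=aM-Ma$. Because $M$ is a stationary point,
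\begin{equation}
2\frac{d}{dt}F(\tau,\rho_2)=\Tr(\dot\tau M)+\Tr(\dot\rho_2M^{-1}).
\end{equation}
The terms containing $\mathcal L$ add up to
\begin{equation}
\fl \kappa\Tr\big[\tau\big(a^\dagger Ma+Ma^\dagger M^{-1}aM-a^\dagger aM-Ma^\dagger a\big)\big]=\kappa\Tr\big(\tau K^\dagger M^{-1}K\big).
\end{equation}
Using $\tau\ge W_{11}$ and adding the remaining terms, we obtain
\begin{eqnarray}
\fl 2\frac{d}{dt}F(\tau,\rho_2)\ge\kappa\Tr\big(W_{11}K^\dagger M^{-1}K\big)-ig\Tr\big(K^\dagger W_{31}\big)+ig\Tr\big(KW_{13}\big)+\frac{g^2}{\kappa}\Tr\big(MW_{33}\big)\nonumber\\
=\Tr\big(BWB^\dagger\big)\ge0,
\end{eqnarray}
where $B=\sqrt\kappa\,M^{-1/2}K\bra{1}-i(g/\sqrt\kappa)\,M^{1/2}\bra{3}$. This proves the claim. Initially $\tau=\rho_2$, so at all times
\begin{equation}\label{master}
F(\rho+\Lambda,\rho_2)\ge1 .
\end{equation}
The trace of the square root is subadditive on positive operators, and $\rho\le\rho_1$. Hence
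\begin{equation}
1\le F(\rho,\rho_2)+F(\Lambda,\rho_2)\le F+\sqrt{p/\epsilon},
\end{equation}
which completes the proof of (\ref{general}).

The value $p=\epsilon$ at $F=0$ is reached by the familiar readout that stops at the first reflected photon \cite{Hanks}. Take resonant photons and $k=1$, so that $r_2=0$. Equation (\ref{diff}) gives $s=4|r_1|^2/C$, and a scattering event precedes the first reflection with probability $s/(s+|r_1|^2)=\epsilon$. The readout error vanishes as the allowed number of attempts grows. No probe can therefore read the atom conclusively with a smaller probability of scattering.

\section{Conclusion}

A lossy cavity can record the state of every atom in a Ramsey interferometer and still allow a delayed choice to restore the fringes with a visibility approaching $C/(C+4)$. This lowers the irreversible dephasing from order $1/\sqrt C$ to order $1/C$, and two photons per atom on average suffice for that scaling. In linear response the limit is exactly optimal. For arbitrary control, the best visibility after a conclusive measurement lies between $C/(C+4)$ and $\sqrt{C/(C+4)}$, which fixes the scaling. We have not determined its exact value within this interval. Saturating the atom does help at small $C$, as the emission scheme shows, and it remains open whether it improves the constant at large $C$.

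\end{document}
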